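\documentclass[12pt,leqno]{article}
\usepackage[OT2,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Cor}{Cor}

\theoremstyle{definition}
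\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\title{Finite and infinite Tate--Shafarevich groups\\ for families of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the finiteness problem for the Tate--Shafarevich group, with respect to geometric places, of a torus over the function field of a variety over a finitely generated field. Over every curve over a global field there is a torus for which this group is infinite. In all other cases it is finite. For curves over number fields, we determine exactly which tori have infinite Tate--Shafarevich group.
\end{abstract}

\section{Introduction}

Let $k$ be an infinite finitely generated field, $X$ a normal geometrically integral $k$-variety of positive dimension, and $K$ its function field. The set $X^{(1)}$ of points of codimension one defines the \emph{geometric places} of $K$. For a smooth algebraic $K$-group $\bD$ we have the global-to-local map
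\[
\lambda_{\bD}\colon \rH^1(K,\bD)\longrightarrow \prod_{x\in X^{(1)}}\rH^1(K_x,\bD),
\]
whose kernel we denote by $\Sha(X,\bD)$. By analogy with number fields, one asks whether this kernel is finite.

Sa\"idi and Tamagawa \cite{ST} studied the question for abelian varieties over curves. Harari and Szamuely \cite{HS} took it up for commutative groups, and in particular for tori. They proved finiteness for groups that come from $k$, when $X$ is a smooth curve over a number field, and also over finitely generated fields in the presence of a rational point. Further results for groups that come from $k$ were obtained by I.~Rapinchuk and Roy \cite{RRoy} for groups of multiplicative type, and in \cite{FF} for semi-abelian varieties over global function fields.

For an arbitrary $K$-torus, finiteness is a theorem of A.~and I.~Rapinchuk \cite{RR1} provided one uses \emph{all} prime divisors of a model of $K$ of finite type over $\Z$. They extended this to groups whose identity component is a torus in \cite{RR2}. Infinitely many of those divisors are non-trivial on $k$. To our knowledge, it has remained open whether the geometric places suffice for tori that do not come from $k$.

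The answer depends on which of the following cases we are in:
\begin{itemize}
\item[(a)] $k$ is a global field and $X$ is a curve;
\item[(b)] $k$ is not a global field, or $\dim X\geq 2$.
\end{itemize}

\begin{thmx}[Theorem \ref{thm infinite}]\label{A}
In case (a), there exists a $K$-torus $T$ of dimension $13$, split by an extension with group $(\Z/2\Z)^3$, such that $\Sha(X,T)$ is infinite.
\end{thmx}

For instance, let $a$ run through the seven non-empty products of $t$, $1-t$ and $t-4$. For every prime $p\geq 5$ the equation
\[
\prod_a\,(x_a^2-a\,y_a^2)=p
\]
is solvable in the completion of $\Q(t)$ at each closed point of $\mathbf{P}^1_{\Q}$, but not in $\Q(t)$. These equations define pairwise non-isomorphic torsors under one torus.

\begin{thmx}[Theorem \ref{thm finite}]\label{B}
In case (b), the map $\lambda_{\bD}$ has finite fibres for every smooth affine $K$-group $\bD$ whose identity component is a torus.
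\end{thmx}

Both theorems hold in every characteristic. It remains to decide, in case (a), which tori have infinite $\Sha$. We do this when $k$ is a number field. To a finite group $G$ and a $G$-lattice $M$ we attach an explicit subgroup $\Omega(G,M)$ of $\rH^1(G,M)$ (Definition \ref{def Omega}). Its elements vanish on cyclic subgroups, and it contains every class that vanishes on all subgroups with two generators.

\begin{thmx}[Corollary \ref{cor regular}]\label{C}
Let $C$ be a smooth projective geometrically integral curve over a number field $k$. Let $T$ be a $k(C)$-torus with cocharacter lattice $M$, split by a finite Galois extension with group $G$ in which $k$ is algebraically closed. Then $\Sha(C,T)$ is infinite if and only if $\Omega(G,M)\neq 0$.
\end{thmx}

Theorem \ref{thm criterion} gives the criterion without any assumption on the splitting field. We do not prove such a criterion over global function fields.

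Several ingredients have precedents. The deduction of finiteness from the finite generation of units and class groups is the mechanism of \cite{RR1}. The analogue of our equation with three factors is a known source of failures of local-global principles \cite{CT,CTPS}, and the Hasse principle for multinorm equations over global fields is studied in \cite{BLP}. Lemma \ref{lemma nearby} is an elementary variant of Gambardella's theorem that decomposition groups are locally constant over a henselian field \cite[Theorem 3.1]{Gam}.

\subsection*{Organization of the article}
Section \ref{sec residues} relates local triviality at geometric places to residues along the vertical divisors of a model. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec dichotomy}. Section \ref{sec criterion} introduces the group $\Omega(G,M)$ and proves the criterion over number fields.

\subsection*{Notation and conventions}
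\noindent\textbf{Tori:} Given a $K$-torus $T$, we write $M$ for its cocharacter lattice and $M^\vee=\Hom(M,\Z)$. We fix a finite Galois extension $L/K$ splitting $T$, with group $G$. We write $\ell$ for the algebraic closure of $k$ in $L$ and put $G_0=\Gal(L/K\ell)$. The stabilizer of a point or valuation $y$ is $G_y$. By Hilbert's Theorem 90,
\[
\rH^1(K,T)=\rH^1(G,M\otimes L^*),\qquad \rH^1(K_x,T)=\rH^1(G_y,M\otimes L_y^*)
\]
for $y$ above $x$.

\smallskip
\noindent\textbf{Cochains:} Cochains are inhomogeneous and written additively, also when they take values in a multiplicative group. Thus $(dr)_g=(g-1)r$ in degree $0$, and $d(a\cup b)=da\cup b+(-1)^{\deg a}a\cup db$. We identify $\rH^2(\Delta,\Z)$ with $\Hom(\Delta,\Q/\Z)$ for a finite group $\Delta$. A discrete valuation $v$ of $L$ also denotes the induced map $M\otimes L^*\to M$.

\section{Residues on arithmetic models}\label{sec residues}

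By a \emph{model} of $L/K$ we mean the following data:
\begin{enumerate}
\item a normal integral affine scheme $B$ of finite type over $\Z$, with function field $k$;
\item a smooth affine morphism $\cX\to B$ with geometrically integral fibres, whose generic fibre is open in $X$;
\item a finite \'etale $G$-cover $\cY\to\cX$ with function field $L$, such that $\Cl(\cY)=0$.
\end{enumerate}
The unit group and the divisor class group of a normal integral scheme of finite type over $\Z$ are finitely generated (see \cite{Kahn}). Hence models exist, and we can shrink them so that finitely many given elements of $L^*$ become units on $\cY$.

Let $Y$ be the generic fibre of $\cY\to B$. A prime divisor $z$ of $\cY$ is \emph{horizontal} if it meets $Y$. Otherwise it is \emph{vertical}, and we identify it with a component of the fibre over a point of $B^{(1)}$. In both cases its valuation gives a residue map
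\[
\partial_z\colon \rH^1(G,M\otimes L^*)\longrightarrow \rH^1(G_z,M).
\]

\begin{lemma}\label{lemma unramified}
Only finitely many classes are killed by all the maps $\partial_z$. A class killed by $\partial_z$ for all horizontal $z$ is represented by a cocycle with values in $M\otimes\cO(Y)^*$.
\end{lemma}
\begin{proof}
Tensor the exact sequence $1\to\cO(\cY)^*\to L^*\to\Div(\cY)\to 0$ with $M$. By Shapiro's lemma, the common kernel of the $\partial_z$ is the image of $\rH^1(G,M\otimes\cO(\cY)^*)$. This group is finite because $\cO(\cY)^*$ is finitely generated. The second claim follows from the same sequence for $Y$.
\end{proof}

The next lemma passes from a horizontal divisor to a vertical divisor that meets it transversally.

\begin{lemma}\label{lemma flag}
Let $R$ be a regular local ring of dimension two with fraction field $L$ and regular parameters $\pi,s$. Let $\Delta$ be a finite group acting on $M$ and on $R$, preserving the ideals $(\pi)$ and $(s)$. Let $L_s$ be the $s$-adic completion of $L$. Suppose that a $1$-cocycle $\alpha$ with values in $M\otimes R[1/\pi]^*$ is cohomologous in $M\otimes L_s^*$ to a cocycle with values in $M\otimes R^*$. Then $\ord_\pi(\alpha)$ is a coboundary.
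\end{lemma}
\begin{proof}
For $f\in L_s^*$, reduce $fs^{-\ord_s f}$ modulo $s$, and let $\theta(f)\in\Z$ be the valuation of the result with respect to the discrete valuation ring $R/(s)$. The homomorphism $\theta$ is $\Delta$-invariant, since $g(s)/s\in R^*$ for $g\in\Delta$. It agrees with $\ord_\pi$ on $R[1/\pi]^*=R^*\times\pi^{\Z}$. Now apply $\theta$ to the assumed relation.
\end{proof}

\begin{prop}\label{prop vertical}
Let $\alpha\in\rH^1(G,M\otimes L^*)$. Suppose that for every $y\in Y^{(1)}$, the image of $\alpha$ in $\rH^1(G_y,M\otimes L_y^*)$ is represented by a cocycle with values in $M\otimes\cO(\cY)^*$. Then the horizontal residues of $\alpha$ vanish. If $z$ is vertical and $q$ is a point of codimension one in $z$, then $\partial_z\alpha$ restricts to zero on $G_q$.
\end{prop}
\begin{proof}
The first claim is clear. By Lemma \ref{lemma unramified} we may represent $\alpha$ by a cocycle with values in $M\otimes\cO(Y)^*$.

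Let $v\in B^{(1)}$ be the image of $z$ and $\pi$ a uniformizer at $v$. As $\cX\to B$ is smooth, we can complete $\pi$ to regular parameters $\pi,s$ of $\cX$ at the image of $q$. They are $G_q$-invariant regular parameters of $R=\cO_{\cY,q}$. We have $\cO(Y)\subseteq R[1/\pi]$, and the prime ideal $sR$ defines a point $y\in Y^{(1)}$ fixed by $G_q$. So Lemma \ref{lemma flag} applies with $\Delta=G_q$.
\end{proof}

We also need two facts about decomposition groups.

\begin{lemma}\label{lemma Hilbert}
Let $W$ be a smooth geometrically integral variety of dimension $d\geq1$ over a finitely generated field $\kappa$. Assume that $\kappa$ is infinite or that $d\geq 2$. Then every connected finite \'etale Galois cover $W'\to W$ has a point of codimension one fixed by the whole Galois group.
\end{lemma}
\begin{proof}
After shrinking, $W$ is finite \'etale over an open subset of $\mathbf{A}^d_\kappa$. The field $\kappa_0=\kappa(t_2,\dots,t_d)$ is infinite and finitely generated, hence Hilbertian \cite{FJ}. The generic fibre of $W'\to\mathbf{A}^{d-1}_\kappa$ is a connected finite \'etale cover of an open subset of $\mathbf{A}^1_{\kappa_0}$. Its fibre over a suitable $\kappa_0$-point is therefore a single point, and this point has the required properties.
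\end{proof}

Let $F$ be a local field with absolute Galois group $\Gamma_F$, and $W'\to W$ a finite \'etale $\Delta$-cover of affine $F$-varieties. The decomposition group of $x\in W'(\overline F)$ is $\Delta(x)=\{\sigma\in\Delta:\sigma x\in\Gamma_F\,x\}$.

\begin{lemma}\label{lemma nearby}
For all $x'\in W'(\overline F)$ close enough to $x$, we have $\Delta(x')\subseteq\Delta(x)$.
\end{lemma}
\begin{proof}
Embed $W'$ in an affine space with the sup norm. The group $\Gamma_F$ acts by isometries with finite orbits. For $\sigma\in\Delta$, the distance from $\sigma x'$ to $\Gamma_F\,x'$ is thus a continuous function of $x'$. It is non-zero exactly when $\sigma\notin\Delta(x')$.
\end{proof}

\section{The dichotomy}\label{sec dichotomy}

The fibres of $\cX$ over the points of $B^{(1)}$ satisfy the hypothesis of Lemma \ref{lemma Hilbert} in case (b). In case (a) they are curves over finite fields, and they do not. This difference accounts for the two theorems of this section.

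\subsection{Finiteness in case (b)}

\begin{thm}\label{thm finite}
In case (b), let $\bD$ be a smooth affine $K$-group whose identity component $T$ is a torus. Then $\lambda_{\bD}$ has finite fibres.
\end{thm}
\begin{proof}
Twisting $\bD$ by a cocycle gives a group of the same kind, so it suffices to show that $\Sha(X,\bD)$ is finite.

Put $\Phi=\bD/T$. A $\Phi$-torsor is a finite \'etale $K$-scheme. By Lemma \ref{lemma Hilbert}, some $x\in X^{(1)}$ has full decomposition group in its splitting field, and then a $K_x$-point gives a $K$-point. Hence $\Sha(X,\Phi)$ is trivial. Every element of $\Sha(X,\bD)$ therefore comes from a class $\alpha\in\rH^1(K,T)$ whose localizations all lie in the images of the connecting maps $\Phi(K_x)\to\rH^1(K_x,T)$. We show that there are finitely many such $\alpha$.

Enlarge $L$ so that $\Phi$ is constant over $L$ and each $f\in\Phi(L)$ has a lift $d_f\in\bD(L)$. The connecting map sends $f\in\Phi(L)^{G_y}$ to the cocycle $g\mapsto d_f^{-1}g(d_f)$. As $f$ and $y$ vary, these cocycles take only finitely many values in $T(L)$. Choose a model for which all these values lie in $M\otimes\cO(\cY)^*$. Then every $\alpha$ as above satisfies the hypothesis of Proposition \ref{prop vertical}.

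Let $z$ be a vertical divisor over $v\in B^{(1)}$. If $k$ is not global, then $\dim B\geq2$ and the residue field of $v$ is infinite. If $k$ is global, then $\dim\cX_v\geq 2$. In both cases, Lemma \ref{lemma Hilbert} applied to $z\to\cX_v$ gives a point $q$ of codimension one in $z$ with $G_q=G_z$. Thus $\partial_z\alpha=0$. All residues of $\alpha$ vanish, and Lemma \ref{lemma unramified} finishes the proof.
\end{proof}

\begin{rmk}\label{rmk cyclic}
In case (a), Chebotarev's theorem shows that every cyclic subgroup of $G_z$ is of the form $G_q$. So for $\alpha\in\Sha(X,T)$ and $z$ vertical, $\partial_z\alpha$ vanishes on all cyclic subgroups of $G_z$. If $T$ comes from $k$, we can take $L=K\ell$. Then $G_z$ is itself cyclic, and we recover the finiteness of $\Sha(X,T)$.
\end{rmk}

\subsection{An infinite group in case (a)}

\begin{thm}\label{thm infinite}
In case (a), there is a Galois extension $L/K$ with group $(\Z/2\Z)^3$ with the following property. Let $E$ be the product of its seven quadratic subextensions and let $T$ be the torus $N_{E/K}=1$, of dimension $13$. Then the image of $k^*$ in $\rH^1(K,T)=K^*/N_{E/K}(E^*)$ is infinite and contained in $\Sha(X,T)$.
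\end{thm}

The proof rests on the following property of global fields.

\begin{lemma}\label{lemma seven}
Let $F'/F$ be a Galois extension of global fields with group $\Delta=(\Z/2\Z)^3$. Then $F^*$ is generated by the norms from the seven quadratic subextensions.
\end{lemma}
\begin{proof}
Let $Z$ be the kernel of the sum map $\bigoplus_w\Delta_w\to\Delta$, where $w$ runs over the places of $F$. The local reciprocity maps give a homomorphism $F^*\to Z$. It is surjective, because the local maps are surjective and the kernel of the global Artin map is generated by $F^*$ and the norms of id\`eles.

For $\sigma\in\Delta_w$, let $[\sigma]_w$ be the family with entry $\sigma$ at $w$ and $0$ elsewhere. By Chebotarev's theorem we can choose, for each $\sigma\in\Delta$, a place $w(\sigma)$ with $\sigma\in\Delta_{w(\sigma)}$. Put $[\sigma]=[\sigma]_{w(\sigma)}$. The elements
\[
[\sigma]_w-[\sigma]\qquad\text{and}\qquad[\sigma]+[\tau]-[\sigma+\tau]
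\]
generate $Z$, since the quotient of $\bigoplus_w\Delta_w$ by them maps isomorphically to $\Delta$.

The entries of each of these generators lie in a proper subgroup of $\Delta$, and the same holds for the zero family. Hence $F^*$ is generated by elements $f$ whose local symbols all lie in the kernel of one non-trivial character of $\Delta$, depending on $f$. Such an $f$ is everywhere a local norm from the corresponding quadratic extension. It is a global norm by Hasse's norm theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm infinite}]
We start with an extension of $k(t)$. If the characteristic is not $2$, choose $b\in k\setminus\{0,\pm1\}$ and adjoin square roots of
\[
t,\qquad 1-t,\qquad t-b^2 .
\]
The branch points are $0,1,b^2,\infty$. At these points the elements $1-t$, $t$, $t$, $t(t-b^2)$, respectively, are local squares. In characteristic $2$, adjoin roots of $u^2+u=f$ for $f=t$, $1/t$ and $1/(t+1)$. The branch points are $0,1,\infty$. At these points the functions $t$, $t+1/t$, $1/t$, respectively, vanish. In both cases, each of the seven quadratic subextensions is ramified somewhere over $\overline k$, and at each branch point one of them splits.

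Choose a separating element $t\in K$. Since $k$ is infinite, after a M\"obius transformation the regular projective model of $K$ is \'etale over $\mathbf{P}^1_k$ above the branch points just listed. Let $L$ be the compositum of $K$ with the extension above. The seven quadratic extensions remain geometrically ramified. So $G=(\Z/2\Z)^3$ and $L/k$ is regular.

Let $\lambda\in k^*$ and $x\in X^{(1)}$. If one of the seven extensions splits at $x$, then $\lambda$ is a norm from $E\otimes_KK_x$. Otherwise $L/K$ is unramified at $x$ with decomposition group $G$. The residue field $k(x)$ is a global field, so by Lemma \ref{lemma seven} the element $\lambda$ is a product of norms from the seven residual quadratic extensions. By Hensel's lemma, $\lambda$ is again a norm from $E\otimes_KK_x$. Thus $k^*$ maps into $\Sha(X,T)$.

Choose a model. As $L/k$ is regular, $\cY_v$ is integral for almost all $v\in B^{(1)}$. For such $v$, the valuation of $K$ defined by $\cX_v$ is inert in the seven quadratic extensions, so it is even on $N_{E/K}(E^*)$. It restricts to $v$ on $k$. We obtain a homomorphism $\rH^1(K,T)\to\bigoplus_v\Z/2\Z$, the sum being over infinitely many $v$. A uniformizer of $k$ at $v$ has non-zero $v$-component, so the image of $k^*$ is infinite.
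\end{proof}

For $K=\Q(t)$ and $b=2$, the three polynomials remain independent modulo squares in $\mathbf{F}_p(t)$ for every $p\geq5$. This gives the example of the introduction.

\section{Curves over number fields}\label{sec criterion}

By Remark \ref{rmk cyclic}, the vertical residues of a locally trivial class vanish on cyclic subgroups. In this section we find a second constraint on them, which comes from the reciprocity law of the residue fields. Together with a condition at the ramification points, these turn out to be the only constraints.

\subsection{The group \texorpdfstring{$\Omega(G,M)$}{Omega(G,M)}}

In this subsection $G$ is any finite group and $M$ is any $G$-lattice. Call a cocycle \emph{cyclically trivial} if its restriction to every cyclic subgroup is a coboundary.

Let $\Delta\subseteq G$ be a subgroup, and let $\rho$ and $y$ be cyclically trivial $1$-cocycles of $\Delta$ with values in $M$ and $\Hom(M,\Q/\Z)$ respectively. For $g\in\Delta$ choose $r_g\in M$ with $\rho_g=(g-1)r_g$, and put
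\[
\mu(g)=\langle r_g,y_g\rangle\in\Q/\Z .
\]
This does not depend on $r_g$, because $y_g$ lies in the image of $g-1$ and so kills $M^g$.

\begin{defi}\label{def Omega}
We let $\Omega(G,M)\subseteq\rH^1(G,M)$ be the group of classes of cyclically trivial cocycles $\rho$ such that $d\mu=\rho\cup y$ for all $\Delta$ and $y$ as above. Explicitly,
\begin{equation}\label{eq Omega}
\mu(\sigma)+\mu(\tau)-\mu(\sigma\tau)=\langle\rho_\sigma,\sigma y_\tau\rangle\qquad(\sigma,\tau\in\Delta).
\end{equation}
\end{defi}

The condition is additive in $\rho$. It holds if $\rho=dr$ on the subgroup generated by $\sigma$ and $\tau$, since then $\mu=r\cup y$ on that subgroup. So the condition depends only on the class of $\rho$, and $\Omega(G,M)$ contains the classes that vanish on all subgroups with two generators. Restriction maps $\Omega(G,M)$ into $\Omega(H,M)$ for $H\subseteq G$.

Given $\Delta$, $\rho$ and $y$ as above, lift $y$ to a cochain $\zeta$ with values in $M^\vee\otimes\Q$ and put $\eta=d\zeta$. This is a cyclically trivial $2$-cocycle with values in $M^\vee$. Every cyclically trivial class in $\rH^2(\Delta,M^\vee)$ arises in this way.

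\begin{lemma}\label{lemma Psi}
Let $\widetilde\Delta\to\Delta$ be a surjection of finite groups, and let $\varepsilon$ be an integral $2$-cochain of $\widetilde\Delta$ with $d\varepsilon=\rho\cup\eta$. There is a function $\Psi\colon\widetilde\Delta\to\Q/\Z$ with the following properties.
\begin{enumerate}
\item If $\rho=dr$ on a subgroup $Z\subseteq\widetilde\Delta$, with $r\in M$, then $\Psi|_Z$ is the character given by the class of $r\cup\eta-\varepsilon$ in $\rH^2(Z,\Z)$.
\item $\Psi$ is invariant under conjugation, and $\Psi(g^j)=j\Psi(g)$ for $j\in\Z$.
\item $\Psi$ is a homomorphism if and only if \eqref{eq Omega} holds.
\end{enumerate}
Moreover, if \eqref{eq Omega} holds, there is such a cochain $\varepsilon$ on $\Delta$ itself with $\Psi=0$.
\end{lemma}
\begin{proof}
The rational cochain $\varepsilon+\rho\cup\zeta$ is a cocycle. Write it as $d\lambda$, with $\lambda$ a rational $1$-cochain, and put $\Psi=\mu-\lambda$ modulo $\Z$. Setting $\omega=\rho\cup y$, we have $d\lambda\equiv\omega$ modulo $\Z$. This proves (3).

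In the situation of (1) we have $r\cup\eta-\varepsilon=d(r\cup\zeta-\lambda)$ on $Z$, and $r\cup\zeta$ reduces to $\mu$. This proves (1), and with it the second half of (2).

Let $g'=hgh^{-1}$. From $g'h=hg$ and $d\lambda\equiv\omega$ we get
\[
\lambda(g')-\lambda(g)\equiv\omega(g',h)-\omega(h,g).
\]
The cocycle relations give $y_{g'}=hy_g-(g'-1)y_h$, and they show that we may take $r_{g'}=hr_g-\rho_h$. Then
\[
\langle r_{g'},hy_g\rangle=\mu(g)-\omega(h,g),\qquad
\langle r_{g'},(g'-1)y_h\rangle=-\langle\rho_{g'},g'y_h\rangle=-\omega(g',h).
\]
Hence $\mu(g')-\mu(g)=\omega(g',h)-\omega(h,g)$ as well, and $\Psi(g')=\Psi(g)$.

For the last claim, let $\lambda$ be a rational lift of $\mu$ and put $\varepsilon=d\lambda-\rho\cup\zeta$. This cochain is integral by \eqref{eq Omega}.
\end{proof}

\subsection{The criterion}

Let $k$ be a number field, $C$ a smooth projective geometrically integral $k$-curve, and $T$ a torus over $K=k(C)$. Let $C'$ be the smooth projective curve with function field $L$. By a \emph{ramification point} we mean a closed point of $C'$ at which $C'\to C$ is not \'etale. After enlarging $L$ by a constant extension, we assume that all ramification points have residue field $\ell$.

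\begin{thm}\label{thm criterion}
The group $\Sha(C,T)$ is infinite if and only if there exist a subgroup $H$ with $G_0\subseteq H\subseteq G$ and $H/G_0$ cyclic, and a non-zero class $\rho\in\Omega(H,M)$ that vanishes on the stabilizer in $H$ of every ramification point.
\end{thm}

Put $n=|G|$. Choose a model of $L/K$ with $B=\Spec\cO_{k,S}$, where the finite set $S$ contains the archimedean places, the places dividing $n$, and those ramified in $\ell$. Places of extensions of $k$ above $S$ are also said to lie in $S$. By enlarging $S$ we arrange the following.
\begin{enumerate}
\item[(S1)] For each subgroup $\Delta\subseteq G$, the scheme $\cY/\Delta$ is the complement of a non-empty finite \'etale divisor in a smooth projective curve, with geometrically connected fibres, over the $S$-integers of $\ell^\Delta$.
\item[(S2)] The group $G$ acts on the curve $\cC'$ obtained for $\Delta=1$. The ramification points extend to disjoint sections of $\cC'$, and all inertia groups outside these sections are trivial.
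\end{enumerate}
The vertical divisors of $\cY$ now correspond to the places $v\notin S$ of $\ell$. The stabilizer $G_v$ contains $G_0$, with cyclic quotient. The main step towards Theorem \ref{thm criterion} is the following proposition.

\begin{prop}\label{prop necessary}
Let $\alpha$ be a $1$-cocycle of $G$ with values in $M\otimes\ell^*$ whose class lies in $\Sha(C,T)$. Let $v\notin S$ be a place of $\ell$. Then the class of $\rho=v(\alpha)$ lies in $\Omega(G_v,M)$ and vanishes on the stabilizer in $G_v$ of every ramification point.
\end{prop}
\begin{proof}
The cocycle $\rho$ is cyclically trivial by Remark \ref{rmk cyclic}. For a ramification point, apply Lemma \ref{lemma flag} to the local ring of $\cC'$ at the point where its section meets the fibre over $v$.

It remains to prove \eqref{eq Omega} for a given subgroup $\Delta\subseteq G_v$ and a given $y$, with associated cocycle $\eta$. Local triviality of $\alpha$ is preserved by finite extensions of $K$. So we may replace $K$ by $L^\Delta$ and $k$ by $\ell^\Delta$, and assume that $G=G_v=\Delta$. We also write $v$ for the induced place of $k$, and $\kappa$ for its residue field, of characteristic $p\nmid n$. By (S1), over the local ring of $k$ at $v$ we have a smooth projective model $\cC$ of $C$ and a non-empty \'etale divisor $\Sigma\subset\cC$ such that $L/K$ is \'etale over $\cU=\cC\setminus\Sigma$. Let $U$ be the generic fibre of $\cU$.

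\medskip
\noindent\textbf{Step 1:} trivializing $\alpha\cup\eta$ on an \'etale cover of $\cU$.

Let $\cO^{h}\subset\cO^{sh}$ be the henselization and the strict henselization at $v$, with fraction fields $k^h\subset k^{sh}$. Let $\overline\Pi$ be the maximal prime-to-$p$ quotient of $\pi_1(\cU_{\cO^{sh}})$, and let
\[
1\to\overline\Pi\to\Pi\to\Gal(\overline\kappa/\kappa)\to1
\]
be the corresponding quotient of $\pi_1(\cU_{\cO^h})$. The group $\Pi$ surjects onto $G$, compatibly with an inclusion $\ell\subset k^{sh}$. By \cite[Exp.~XIII, \S2]{SGA1}, $\overline\Pi$ is also the maximal prime-to-$p$ quotient of $\pi_1(\cU_{\overline\kappa})$, and it is a free prime-to-$p$ profinite group of finite rank. In particular $\pi_1(\cU_\kappa)\to\Pi$ is surjective, and $\mathrm{cd}_q\,\Pi\leq2$ for every prime $q\neq p$.

We claim that $\rH^3(\Pi,(k^{sh})^*)$ has no $n$-torsion. As a $\Pi$-module, $(k^{sh})^*\simeq(\cO^{sh})^*\times\Z$. For the first factor, use the Kummer sequence and $\rH^3(\Pi,\mu_n)=0$. For the second, let $q\mid n$. The $q$-primary part of $\rH^3(\Pi,\Z)$ is $\rH^2(\Pi,\Q_q/\Z_q)$, which is the group of Frobenius coinvariants of $\rH^1(\cU_{\overline\kappa},\Z_q)\otimes\Q_q/\Z_q$. It vanishes because, by Weil's theorem, the eigenvalues of Frobenius have weight $1$ or $2$.

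The class of $\alpha\cup\eta$ is inflated from $G$, so it is killed by $n$. Hence $\alpha\cup\eta=d\varepsilon$ for a $2$-cochain $\varepsilon$ of a finite quotient $\widetilde G$ of $\Pi$, with values in $(k^{sh})^*$. These data descend to a number field contained in $k^h$, which we may take totally imaginary. We replace $k$ by this field and $v$ by the induced place; this does not change $G$ or $\kappa$.

We now have a connected \'etale $\widetilde G$-cover $\widetilde\cU\to\cU$ with function field containing $L$, such that $\pi_1(\cU_\kappa)\to\widetilde G$ is surjective. The cochain $\varepsilon$ takes its values in the constant field of this cover, in which $v$ is inert. Since $d\,v(\varepsilon)=\rho\cup\eta$, Lemma \ref{lemma Psi} attaches to $v(\varepsilon)$ a class function $\Psi$ on $\widetilde G$. We must show that it is a homomorphism. Define
\[
\Psi\colon\Div(\cU_\kappa)\to\Q/\Z,\qquad \sum m_x\,x\longmapsto\sum m_x\Psi(\Frob_x).
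\]

\medskip
\noindent\textbf{Step 2:} lifting divisors from the special fibre.

Let $h$ be a rational function on $\cC_\kappa$ that takes the value $1$ on $\Sigma_\kappa$, and let $P$ be its divisor of poles. Let $\varphi\colon\widetilde\cC\to\cC$ be the normalization of $\cC$ in $\widetilde\cU$. It is finite and flat. For $N$ large, Serre vanishing gives a section $g$ of $\cO(N\varphi^*\Sigma)$ whose reduction modulo $v$ vanishes on the subscheme $\varphi^{-1}(P)$ and at no point above $\Sigma_\kappa$.

We may also assume that the geometric zeros of $g$ on the generic fibre lie in distinct $\widetilde G$-orbits. Indeed, the linear system separates points and $\widetilde G$ acts freely above $U$. By a dimension count, the sections vanishing at two distinct points of one orbit above $U$ therefore lie in a proper closed subset. On the other hand, the sections with a given reduction are Zariski dense.

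Let $f_0$ be the norm of $g$, a section of $\cO(m\Sigma)$ with $m=N|\widetilde G|$. Its zeros in $U$ split completely in the cover. To see this, suppose that $g(x)=0$ and $\sigma x=\gamma x$, with $\sigma\in\widetilde G$ and $\gamma\in\Gal(\overline k/k)$. Then $\sigma x$ is also a zero of $g$, so $\sigma=1$. The reduction $\overline f_0$ vanishes on $P$ and nowhere on $\Sigma_\kappa$. Hence $h\overline f_0$ is a section of $\cO(m\Sigma_\kappa)$ that agrees with $\overline f_0$ on $\Sigma_\kappa$.

Choose a finite set $S'$ of finite places of $k$, with $v\notin S'$, such that:
\begin{itemize}
\item $\cC$, $\Sigma$ and the \'etale cover $\widetilde\cU\to\cU$ extend over $\cO_{k,S'}$;
\item $f_0$ extends to a section of $\cO(m\Sigma)$ that vanishes nowhere on $\Sigma$;
\item the values of $\alpha$ and $\varepsilon$ are units outside $S'\cup\{v\}$.
\end{itemize}
Put $\Lambda=\rH^0(\cC,\cO((m-1)\Sigma))$, computed over $\cO_{k,S'}$. As $N$ is large, $\Lambda$ surjects onto the corresponding space of sections on $\cC_\kappa$. By strong approximation there is $f\in f_0+\Lambda$ that reduces to $h\overline f_0$ at $v$ and is as close as we wish to $f_0$ at the places of $S'$.

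The zero scheme of $f$ is disjoint from $\Sigma$. It is therefore finite over $\cO_{k,S'}$ and contained in $\cU$. At the places of $S'$, the zeros of $f\circ\varphi$ are close to those of $f_0\circ\varphi$, by continuity of roots. Using Lemma \ref{lemma nearby}, we see that every zero $c\in U$ of $f$ has the following property:
\begin{itemize}
\item[$(*)$] $c$ is an $S'$-integral point of $\cU$, and all places of $k(c)$ above $S'$ split completely in the fibre of $\widetilde\cU$ over $c$.
\end{itemize}
The zeros of $f_0$ have this property too.

\medskip
\noindent\textbf{Step 3:} applying the reciprocity law.

Let $c$ satisfy $(*)$. Put $F=k(c)$, and let $\widetilde F$ be the residue field of a point of $\widetilde\cU$ above $c$. The class of $\alpha$ is trivial over $K_c$. A uniformizer at $c$ gives an equivariant projection from the multiplicative group of the completion above $c$ onto $\widetilde F^*$. Hence $\alpha=da$ on $\Gal(\widetilde F/F)\subseteq\widetilde G$, for some $a\in M\otimes\widetilde F^*$. Then
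\[
\beta=a\cup\eta-\varepsilon
\]
is a $2$-cocycle with values in $\widetilde F^*$, and it defines a Brauer class of $F$.

The invariants of $\beta$ vanish at the archimedean places, which are complex, and at the places above $S'$, which split. Let $w$ be any other place. It is unramified in $\widetilde F$, with cyclic decomposition group $Z$. Extending $w$ to $\widetilde F$, the invariant $\inv_w\beta$ is the value at $\Frob_w$ of the class of $w(\beta)$ in $\rH^2(Z,\Z)$.

Let $e_w$ be the ramification index of $w$ over $v$ if $w\mid v$, and put $e_w=0$ otherwise. Write $\rho=dr$ on $Z$. We have $w(\varepsilon)=e_w\,v(\varepsilon)$ and $d\,w(a)=e_w\rho$, so that $w(a)-e_wr\in M^Z$. Since $\eta$ is a coboundary on $Z$, the cocycle $w(\beta)$ is cohomologous to $e_w(r\cup\eta-v(\varepsilon))$. By Lemma \ref{lemma Psi}(1) and the reciprocity law,
\[
0=\sum_w\inv_w\beta=\sum_{w\mid v}e_w\Psi(\Frob_w).
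\]

Let $x_w\in\cU_\kappa$ be the reduction of $c$ at $w\mid v$, and let $d_w$ be the degree of the residue field of $w$ over that of $x_w$. Then $\Frob_w$ is conjugate to $\Frob_{x_w}^{d_w}$, and the specialization of the divisor $c$ is $\sum_{w\mid v} e_wd_w\,x_w$. By Lemma \ref{lemma Psi}(2), $\Psi$ vanishes on this specialization.

Summing over the zeros of $f$, and over those of $f_0$, we find that $\Psi$ vanishes on the divisors of zeros of $h\overline f_0$ and of $\overline f_0$. Therefore $\Psi(\dv h)=0$.

\medskip
\noindent\textbf{Step 4:} conclusion.

By Steps 2 and 3, $\Psi$ defines a character of finite order of the ray class group of $\cC_\kappa$ with modulus $\Sigma_\kappa$. By class field theory there is a continuous character $\chi$ of $\pi_1(\cU_\kappa)$ with $\chi(\Frob_x)=\Psi(\Frob_x)$ for all closed points $x$. Frobenius elements are dense, so $\chi$ is the pull-back of $\Psi$ along the surjection $\pi_1(\cU_\kappa)\to\widetilde G$. Thus $\Psi$ is a homomorphism on $\widetilde G$, and \eqref{eq Omega} follows from Lemma \ref{lemma Psi}(3).
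\end{proof}

For the converse we use Tate--Nakayama duality in the following form (see \cite[\S6.3]{PR}). Let $\widetilde F/F$ be a Galois extension of number fields with group $\Delta$, and let $J$ be the id\`ele group of $\widetilde F$. The cup product, followed by the invariant map, is a perfect pairing
\[
\widehat\rH{}^0(\Delta,M\otimes (J/\widetilde F^*))\times\rH^2(\Delta,M^\vee)\to\Q/\Z .
\]
The image of $\widehat\rH{}^0(\Delta,M\otimes J)$ is the annihilator of the classes that vanish on all decomposition groups.

\begin{prop}\label{prop sufficient}
Let $H$ and $\rho$ be as in Theorem \ref{thm criterion}, and put $k'=\ell^H$. Let $\pi\in k'^*$ be an $n^2$-th power at all places in $S$. Then the class of $\alpha=\rho\otimes\pi$ in $\rH^1(H,M\otimes L^*)=\rH^1(Kk',T)$ lies in $\Sha(C_{k'},T)$.
\end{prop}
\begin{proof}
Let $c'$ be a closed point of $C'$ and $\Delta$ its stabilizer in $H$. If $c'$ is a ramification point, then $\rho$ is a coboundary on $\Delta$ and we are done. Otherwise $\Delta$ acts faithfully on the residue field $\widetilde F$ of $c'$, which embeds equivariantly in $L_{c'}$. It suffices to show that $\alpha$ vanishes in $\rH^1(\Delta,M\otimes\widetilde F^*)$.

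Let $w$ be a place of $\widetilde F$. If $w\notin S$, then $\Delta_w$ fixes the reduction of $c'$ at $w$, a closed point of $\cC'$. By (S2), either $\Delta_w$ is cyclic or it fixes a ramification point. In both cases $\rho=dr_w$ on $\Delta_w$ for some $r_w\in M$, and we put $a_w=r_w\otimes\pi$. If $w\in S$, write $n\rho=dr$ with $r\in M$, and $\pi=\pi_w^{n^2}$ with $\pi_w$ in the completion of $k'$. Then put $a_w=r\otimes\pi_w^n$.

For every $w$ we have $\alpha=da_w$ on $\Delta_w$. Hence $\alpha=da$ for some $a\in M\otimes J$. The image $\overline a$ of $a$ in $M\otimes (J/\widetilde F^*)$ is $\Delta$-invariant, and the connecting map sends it to the class of $\alpha$. By duality, we must show that $\overline a$ is orthogonal to each class in $\rH^2(\Delta,M^\vee)$ that vanishes on all the $\Delta_w$.

Such a class is cyclically trivial by Chebotarev's theorem, so it is represented by a cocycle $\eta$ as in Lemma \ref{lemma Psi}. As $\rho\in\Omega(H,M)$, that lemma gives an integral cochain $\varepsilon$ on $\Delta$ with $d\varepsilon=\rho\cup\eta$ and $\Psi=0$. Then
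\[
\beta=a\cup\eta-\varepsilon\otimes\pi
\]
is a $2$-cocycle with values in $J$ that lifts $\overline a\cup\eta$. We check that its local classes vanish.

The difference between $a_w$ and the $w$-component of $a$ is $\Delta_w$-invariant, and $\eta$ is a coboundary on $\Delta_w$. So we may replace $a$ by $a_w$. For $w\notin S$ we obtain $(r_w\cup\eta-\varepsilon)\otimes\pi$, which is a coboundary by Lemma \ref{lemma Psi}(1). For $w\in S$ we obtain $n$ times the cocycle $(r\cup\eta-n\varepsilon)\otimes\pi_w$, which is a coboundary because $|\Delta_w|$ divides $n$. Thus $\overline a\cup\eta$ has invariant zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm criterion}]
Suppose that $\Sha(C,T)$ is infinite. By Lemma \ref{lemma unramified} it lies in the image of $\rH^1(G,M\otimes\cO(Y)^*)$. The group $\cO(Y)^*/\ell^*$ is finitely generated. Hence the elements of $\Sha(C,T)$ that come from $\rH^1(G,M\otimes\ell^*)$ form a subgroup of finite index. By Lemma \ref{lemma unramified} again, one of them has a non-zero residue $\rho$ at a vertical divisor, that is, at a place $v\notin S$ of $\ell$. By Proposition \ref{prop necessary}, the pair $(G_v,\rho)$ has the required properties.

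Conversely, let $H$ and $\rho$ be given and put $k'=\ell^H$. By Chebotarev's theorem there are infinitely many primes $\mathfrak P_0,\mathfrak P_1,\dots$ of $\ell$ outside $S$, lying over distinct primes of $k$, whose stabilizer in $G$ is exactly $H$. The prime $\mathfrak p_i$ of $k'$ below $\mathfrak P_i$ is inert in $\ell$. Ray class groups are finite. So after passing to a subsequence, $\mathfrak p_i\mathfrak p_0^{-1}$ has a generator $\pi_i$ that is an $n^2$-th power at all places in $S$.

Corestriction preserves local triviality. By Proposition \ref{prop sufficient},
\[
\alpha_i=\Cor_H^G(\rho\otimes\pi_i)\in\Sha(C,T)\qquad(i\geq1).
\]
For $j\geq1$, the valuations at the conjugates of $\mathfrak P_j$ give a $G$-equivariant map $\ell^*\to\Z[G/H]$. It sends $\pi_j$ to the trivial coset and $\pi_i$ to $0$ for $i\neq j$. By Shapiro's lemma, the residue of $\alpha_i$ at $\mathfrak P_j$ is $\rho$ if $i=j$ and $0$ otherwise. The classes $\alpha_i$ are therefore pairwise distinct.
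\end{proof}

\begin{cor}\label{cor regular}
If $\Omega(G_0,M)\neq0$, then $\Sha(C,T)$ is infinite. Suppose that $T$ is split by a finite Galois extension $L_0/K$ in which $k$ is algebraically closed. Then $\Sha(C,T)$ is infinite if and only if $\Omega(\Gal(L_0/K),M)\neq0$.
\end{cor}
\begin{proof}
The stabilizer in $G_0$ of a ramification point is its inertia group, which is cyclic. So the first claim is Theorem \ref{thm criterion} with $H=G_0$.

For the second claim take $L=L_0\ell$, so that $G_0=\Gal(L_0/K)$ and $G=G_0\times\Gal(\ell/k)$. A subgroup $H\supseteq G_0$ has the form $G_0\times Z$, with $Z$ acting trivially on $M$. Since $\Hom(Z,M)=0$, the restriction $\rH^1(H,M)\to\rH^1(G_0,M)$ is an isomorphism. It maps $\Omega(H,M)$ into $\Omega(G_0,M)$, which gives the converse.
\end{proof}

\begin{rmk}
Condition \eqref{eq Omega} does not follow from cyclic triviality. Let $G=(\Z/2\Z)^r$ with $r\geq2$, and let $T$ be the norm-one torus of the product of all quadratic subextensions of a $G$-extension of $K$ in which $k$ is algebraically closed. Then $M$ is the kernel of the augmentation $P=\bigoplus_{[G:H]=2}\Z[G/H]\to\Z$. The group $\rH^1(G,M)$ has order $2$. It is generated by $\rho=de$, where $e\in P$ has augmentation $1$, and $\rho$ vanishes on every proper subgroup. For $r\geq3$ it therefore lies in $\Omega(G,M)$, in agreement with Theorem \ref{thm infinite}.

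Now let $G=\{1,g_1,g_2,g_3\}$, and let $\chi$ be a character with $\chi(g_1)=1/2$. Define $y_g$ on $P$ as $\chi(g)$ times the augmentation on the summand $\Z[G/\langle g_1\rangle]$, and as zero on the other two summands. On $\langle g_2\rangle$ and $\langle g_3\rangle$ the first summand is free, so $y$ is a coboundary. On $\langle g_1\rangle$ the other two summands are free, so $y$ is cohomologous to $\chi$ times the augmentation of $P$. Hence the restriction of $y$ to $M$ is cyclically trivial.

Take $r_{g_i}=e-e_i$, where $e_i$ is the trivial coset in $\Z[G/\langle g_i\rangle]$. Then $\mu=e\cup y-\nu$, where $\nu(g_1)=1/2$ and $\nu$ vanishes elsewhere. As $\nu$ is not a character, \eqref{eq Omega} fails. So for $r=2$ we have $\Omega(G,M)=0$, and $\Sha(C,T)$ is finite.
\end{rmk}

\end{document}
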